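\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[Peaked bound states at vertices of arbitrary degree]{Existence, nonexistence and exact multiplicity of peaked bound states at vertices of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive solutions of the nonlinear Schr\"odinger equation on a metric graph that concentrate at prescribed vertices as the frequency diverges. Chen, Dovetta, Pistoia and Serra constructed them at vertices of odd degree, for nonlinearities that are at least quadratic, and left even degree open. We remove the restriction on the power and show that, at a vertex of even degree, such solutions may or may not exist. On graphs without multiple edges we give an explicit necessary and sufficient condition for a single symmetric peak. It holds for every power that is at least cubic, and for all but finitely many of the others. For generic edge lengths we find the exact number of solutions with any prescribed finite set of peaks.
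\end{abstract}

\maketitle

\section{Introduction}

This paper concerns positive $H^1$ solutions of
\begin{equation}\label{nls}
\begin{cases}
-u''+\lambda u=u^{2\mu+1}&\text{on every edge of }\G,\\
\sum_{e\succ v}u_e'(v)=0&\text{at every vertex }v,
\end{cases}
\end{equation}
where $\mu>0$, $\lambda\to+\infty$, and derivatives point away from the vertex. As in \cite{CDPS}, $\G$ is a connected metric graph with at most countably many edges, finite degrees, and edge lengths bounded below by some $\ell_0>0$. Half-lines and loops are allowed.

The model profiles live on the star graph with $N$ half-lines and are built from the soliton $\phi(x)=(\mu+1)^{1/2\mu}\operatorname{sech}^{1/\mu}(\mu x)$. For odd $N$ and $\lambda=1$, the only positive solution equals $\phi$ on every half-line. For even $N$, the positive solutions are $\phi(x-\sigma_ib)$, $i=1,\dots,N$, where $b\in\R$ and $\sigma\in\{\pm1\}^N$ is \emph{balanced}, that is, $\sum\sigma_i=0$ (see \cite{ACFN}). From now on $\G$ is not such a star.

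Fix a finite nonempty set $S$ of vertices, and erase all vertices of degree $2$ outside $S$. For $v\in S$ let $D_v$ be the set of the $N_v=\deg v$ \emph{directions} issuing from $v$ (a loop gives two), and let $D=\bigcup_{v\in S}D_v$. A direction $i$ runs along an edge $e_i$ of length $\ell_i$, with coordinate $x$ vanishing at $v$ and with other endpoint $w_i$. Take a smooth cut-off $\chi$ equal to $1$ on $[0,\ell_0/4]$ and to $0$ on $[\ell_0/2,\infty)$. For $a\in\R^D$ set
\[
W_{\lambda,a}(x)=\lambda^{\frac1{2\mu}}\chi(x)\phi(\sqrt\lambda\,x-a_i)\quad\text{along the direction }i,
\]
and $W_{\lambda,a}=0$ elsewhere. Positive solutions $u_\lambda$ are \emph{peaked at $S$ with shift $a$} if
\begin{equation}\label{peak}
\|u_\lambda-W_{\lambda,a}\|_\lambda=o\big(\lambda^{\frac14+\frac1{2\mu}}\big),\qquad\text{where }\|u\|_\lambda^2=\|u'\|_{L^2}^2+\lambda\|u\|_{L^2}^2 .
\end{equation}
The vertex conditions force $a$ to describe, at each $v\in S$, one of the star profiles above. The solutions are \emph{centred} if $a=0$. We say that such solutions \emph{exist} if there is a family defined for all large $\lambda$. We say that \emph{there are none} if there is not even a sequence with $\lambda\to+\infty$.

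Theorems 1.1 and 1.2 of \cite{CDPS} give centred solutions when $\mu\ge\frac12$ and all $N_v\ge3$ are odd. Its authors leave even degree open, observing that heuristically one may expect the same conclusion. We show that the answer depends on the following weights.

Let $\rho(x)=\operatorname{dist}(x,S)$ and
\[
r_i=\max_{e_i}\rho=\tfrac12\big(\ell_i+\rho(w_i)\big),\qquad r_v=\min_{i\in D_v}r_i<\infty,
\]
with $r_i=\infty$ on half-lines. A direction $i\in D_v$ is \emph{shortest} if $r_i=r_v$. Put $m=1$ on $S$. For a vertex $w\notin S$ define recursively $m(w)=\frac2{\deg w}\sum m(w')$, summing over the edges $ww'$ that start a shortest path from $w$ to $S$. The \emph{weight} of $i\in D_v$ is
\begin{equation}\label{weights}
h_i=\begin{cases}
0&\text{if }r_i>r_v,\\
1-m(w_i)&\text{if }r_i=r_v\text{ and }\rho(w_i)=\ell_i,\\
-m(w_i)&\text{if }r_i=r_v\text{ and }\rho(w_i)<\ell_i.
\end{cases}
\end{equation}
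We call $v$ \emph{plain} if, for each shortest $i\in D_v$, the edge $e_i$ is the only shortest path from $w_i$ to $S$. In that case $h_i=1-2/\deg w_i$ on the shortest directions. We always label $D_v$ so that $h_1\le\dots\le h_{N_v}$. If $N_v=2n$, we set
\[
P_v=h_1+(h_{n+2}+\dots+h_{2n}),\qquad Q_v=h_2+\dots+h_{n+1}.
\]

\begin{theorem}\label{A}
Let $\mu>0$.
\begin{itemize}
\item[(i)] Assume that every $v\in S$ of even degree either satisfies $P_v>Q_v$, or is plain and satisfies $P_v=Q_v\ne0$. Then centred solutions peaked at $S$ exist. If all degrees in $S$ are odd, the error in \eqref{peak} is $O(e^{-c\sqrt\lambda})$ for some $c>0$.
\item[(ii)] If $P_v<Q_v$ for some $v\in S$ of even degree, there are no centred solutions peaked at $S$.
\end{itemize}
\end{theorem}

On the square grid with unit edges, for instance, peaks can be placed at any finite set of vertices with mutual distances at least $3$. There are no centred solutions if $S$ consists of two adjacent vertices.

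For a single peak we can say more. Let $S=\{v\}$, $N_v=2n$, drop the subscript from $P,Q,r$, and assume that
\begin{equation}\label{simple}
\text{no two shortest edges at $v$ lead to the same vertex $w\neq v$.}
\end{equation}
Here the shortest directions are those of least length, a loop being counted with half its length. Their weight is $-1$ on terminal edges and loops, and $1-2/\deg w_i\in[\frac13,1)$ otherwise. We call $v$ \emph{borderline} if $P=Q=0$ and exactly one weight is $-1$. This can happen only if the shortest edges end at vertices of degrees $(1,4,4)$, $(1,3,6)$ or $(1,3,3,3)$.

\begin{theorem}\label{B}
Let $\mu>0$ and let $v$ be a vertex of even degree that satisfies \eqref{simple} and is not borderline.
\begin{itemize}
\item[(i)] If $P\ge Q$, centred solutions peaked at $v$ exist.
\item[(ii)] If $0<P<Q$, there are no centred solutions, but there exist solutions peaked at $v$ with shifts $a_i=\pm\frac14\log(Q/P)$.
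\item[(iii)] If $P<Q$ and $P\le0$, there are no solutions peaked at $v$, whatever the shift.
\end{itemize}
\end{theorem}

Thus, under \eqref{simple}, a vertex of even degree at least $4$ always carries a peak unless exactly one of its weights is $-1$. On the other hand, a vertex of even degree whose unique shortest edge is terminal never carries one.

At a borderline vertex the answer depends on a larger part of the graph. An \emph{excursion} is a walk along whole edges that starts at $v$ and stops at its first return to $v$. Its coefficient $\pi(\gamma)$ is a product with one factor for each intermediate visit to a vertex $w$. The factor is $\frac2{\deg w}-1$ if the walk turns back there, and $\frac2{\deg w}$ otherwise. For $I\subset D_v$ let
\[
c_I(T)=-\sum\pi(\gamma),
\]
summing over the excursions of length $T$ that both leave and return through directions in $I$. Call $I$ \emph{admissible} if it has $n$ elements and contains all the shortest directions. Let $T_I\in(2r,\infty]$ be the least $T$ with $(c_I(T),c_{I^c}(T))\ne(0,0)$, and set $T_*=2r(1+\min\{\mu,1\})$.

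\begin{theorem}\label{C}
Let $v$ satisfy \eqref{simple} and be borderline. Let $\mu>0$ and, if $\mu<1$, assume that $T_I\ne T_*$ for every admissible $I$. If some admissible $I$ satisfies
\begin{equation}\label{fav}
T_I<T_*\qquad\text{and}\qquad c_I(T_I)\ge c_{I^c}(T_I),
\end{equation}
then centred solutions peaked at $v$ exist. Otherwise there are none.
\end{theorem}

Both alternatives occur. Let $v$ carry two half-lines, three edges of length $1$ ending at vertices of degrees $1,4,4$, and one edge of length $\ell\in(1,1+\min\{\mu,1\})$ ending at a vertex of degree $d\neq2$. Let all other edges be half-lines. Then $T_I=2\ell$, $c_I(T_I)=0$ and $c_{I^c}(T_I)=1-2/d$, so centred solutions exist if and only if $d=1$.

Our last result counts the solutions.

\begin{theorem}\label{D}
Let $\mu>0$. Assume that each $v\in S$ has degree $N=N_v\geq2$ and exactly one shortest direction, whose weight $h$ is nonzero. Define $n_v$ by
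\[
\begin{array}{c|cc}
 &h<0&h>0\\ \hline
N\text{ odd}&\binom{N-1}{(N-1)/2}&2^{N-1}-\binom{N-1}{(N-1)/2}\\[3pt]
N\text{ even}&0&2^{N-1}-\binom N{N/2}
\end{array}
\]
For every small $\delta>0$ and all $\lambda\geq\lambda_0(\delta)$, problem \eqref{nls} has exactly $\prod_{v\in S}n_v$ positive solutions with $\|u-W_{\lambda,0}\|_\lambda\le\delta\lambda^{\frac14+\frac1{2\mu}}$.
\end{theorem}

The assumption on the shortest direction holds for every $S$ if $\G$ has no loops and its bounded edges have rationally independent lengths (Remark \ref{generic}).

Let us compare these results with earlier ones. Peaks at vertices of degree $1$ were constructed in \cite{DGMP}, and states localized on edges in \cite{AST,BMP,KP}. All positive solutions on the $\mathcal T$-graph are classified in \cite{ACT}. Blow-up and exponential decay of solutions with bounded Morse index are studied in \cite{CDGJT}, which does not address existence. The number of positive solutions on compact star graphs is the subject of \cite{DM}. We have not been able to consult its text, and our results may overlap with it on those graphs. We know of no earlier existence criterion at vertices of even degree in general graphs.

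The proof in \cite{CDPS} expands the nonlinearity to second order. This requires $\mu\ge\frac12$, and it leads to a cubic function with non-isolated critical points when the degree is even. We use instead the first integral on each edge, which reduces \eqref{nls} \emph{exactly} to the system \eqref{sys}. Matching a large solution to a small one on the rest of the graph follows the Dirichlet-to-Neumann method of \cite{BMP,KP}. The numbers $\frac2{\deg w}$ and $\frac2{\deg w}-1$ are the usual Kirchhoff scattering coefficients \cite{BK}. Our degree count extends the one in \cite[Section 5]{CDPS}.

Some degenerate cases remain undecided. They are the equality $P_v=Q_v$ outside Theorem \ref{A}(i) when there are several peaks or \eqref{simple} fails, and, at a borderline vertex, the finitely many $\mu<1$ excluded in Theorem \ref{C}. Nonzero shifts are treated only in cases (ii) and (iii) of Theorem \ref{B}.

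Section \ref{s2} collects preliminaries. Section \ref{s3} carries out the reduction, and Section \ref{s4} studies the reduced system. Sections \ref{s5}--\ref{s7} prove the theorems.

\medskip
\noindent\emph{Notation.} We write $L=\sqrt\lambda$ and $\eps_v=e^{-Lr_v}$. Constants do not depend on $L$, which is always large.

\section{Preliminaries}\label{s2}

Let $\G_L$ be $\G$ dilated by the factor $L$, and let $\rho_L$ be the distance from $S$ in $\G_L$. Points of $\G$ and their images in $\G_L$ have the same names. The function $U(x)=\lambda^{-1/2\mu}u(x/L)$ satisfies
\begin{equation}\label{eq}
-U''+U=f(U),\qquad f(t)=(t^+)^{2\mu+1},
\end{equation}
and $\|u\|_\lambda=\lambda^{\frac14+\frac1{2\mu}}\|U\|_{H^1}$. We write $W_a$ for the rescaled $W_{\lambda,a}$. On each edge the \emph{energy}
\[
H=(U')^2-F(U),\qquad F(t)=t^2-\frac{(t^+)^{2\mu+2}}{\mu+1},
\]
is constant. The soliton has energy zero, and $\phi(x)\sim-\phi'(x)\sim\kappa e^{-x}$ as $x\to+\infty$, for some $\kappa>0$.

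For a direction $\nu$ at a point $x$ put $\beta(x,\nu)=\frac12(U(x)+\partial_\nu U(x))$. At a Kirchhoff vertex, or at an interior point (of degree $2$),
\begin{equation}\label{vertex}
U(x)=\frac2{\deg x}\sum_\nu\beta(x,\nu).
\end{equation}
Suppose that moving from $x$ in the direction $\nu$, within one edge, we reach $x'$ after a length $l$. Let $\nu'$ be the direction at $x'$ pointing back. Multiplying \eqref{eq} by $e^{-t}$ and integrating gives
\begin{equation}\label{transport}
\beta(x,\nu)=e^{-l}\big(U(x')-\beta(x',\nu')\big)+\frac12\int_0^le^{-t}f(U)\,dt .
\end{equation}
On a half-line we may take $l=\infty$. Finally, for positive $U$ and $\beta=\beta(x,\nu)$, the energy of the edge in the direction $\nu$ is
\begin{equation}\label{Hbeta}
H=-4\beta\,(U(x)-\beta)+\frac{U(x)^{2\mu+2}}{\mu+1}.
\end{equation}

Fix $M>1$, and then $R>M$ large. Let $\Omega=\{\rho_L\ge R\}\subset\G_L$. Its boundary consists of the point $x=R$ on each direction $i\in D$.

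\begin{lemma}\label{outer}
There is $\delta_0>0$, independent of $M$, $R$ and $L$, with the following property if $R$ is large enough. For each $a\in[-M,M]^D$, equation \eqref{eq} on $\Omega$, with Kirchhoff conditions and boundary values $\phi(R-a_i)$, has a unique solution $U_a$ with $\|U_a\|_{H^1(\Omega)}\le\delta_0$. It is $C^1$ in $a$, and $0<U_a<1$. For every $\theta\in(0,1)$, the functions $Z=U_a$ and $Z=\partial_{a_j}U_a$ satisfy
\begin{equation}\label{decay}
\|e^{\theta\rho_L}Z\|_{H^1(\Omega)}+\sup_\Omega e^{\theta\rho_L}\big(|Z|+|Z'|\big)\le C_\theta .
\end{equation}
\end{lemma}

\begin{proof}
All edges of $\Omega$ have length at least $1$, so $H^1(\Omega)$ embeds in $L^\infty(\Omega)$ with a universal constant. Hence $U\mapsto f(U)$ is $C^1$ from $H^1$ to $L^2$, with Lipschitz constant at most $C\delta_0^{2\mu}$ on the ball of radius $\delta_0$. The form of $-d^2/dx^2+1$ is the $H^1$ scalar product, and the boundary values are small for large $R$. The contraction principle therefore gives existence, uniqueness and $C^1$ dependence, with $\|Z\|_{H^1}\le C$. We take $\delta_0$ so small that $|U_a|<1$ and $f'(U_a)\le\frac12$.

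Testing with the negative part gives $U_a\ge0$. At a zero of $U_a$ all derivatives would vanish, and by ODE uniqueness the zero set would spread to the boundary. So $U_a>0$.

For the decay we use Agmon's method \cite{Ag}. We have $-Z''+Z=VZ$ with $0\le V\le f'(U_a)$. Let $\zeta=\min\{1,\rho_L-R\}e^{\theta\min\{\rho_L,k\}}$. Testing with $\zeta^2Z$ gives
\[
\int_\Omega|(\zeta Z)'|^2+(1-\theta^2-V)\zeta^2Z^2\le C\|Z\|_{L^2}^2 .
\]
Take $\theta=\frac12$ and let $k\to\infty$. This bounds the first term in \eqref{decay}. The second is then bounded by the embedding and the equation. In particular $V\le Ce^{-\mu\rho_L}$. For general $\theta$, we thus have $V\le(1-\theta^2)/2$ outside a set on which $\rho_L\le C_\theta$, and the same inequality gives \eqref{decay}.
\end{proof}

\section{The finite-dimensional reduction}\label{s3}

On each direction $i$, extend $U_a$ to $[0,R]$ by solving the ODE \eqref{eq} backwards. Call $U_i$ the resulting function along $e_i$, and $H_i(a)$ its energy. Set
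\[
p_i(a)=U_i'(0),\qquad\phi_i=\phi(\cdot-a_i),\qquad\psi=-\phi',\qquad A_i=\kappa e^{a_i}.
\]
The function $U_a$ need not be continuous at $S$.

\begin{proposition}\label{red}
Uniformly for $a\in[-M,M]^D$, the following hold.
\begin{itemize}
\item[(i)] $|H_i|+|\nabla_aH_i|\le C_\theta e^{-2\theta Lr_i}$ for every $\theta<1$, and $H_i=0$ on half-lines.
\item[(ii)] $|U_i-\phi_i|+|U_i'-\phi_i'|\le C|H_i|e^x$ for $0\le x\le Lr_i$. Moreover, $U_i(0)\to\phi(a_i)$ and $p_i\to\psi(a_i)$ in $C^1$ as functions of $a$.
\item[(iii)] $U_a>0$ and $\|U_a-W_a\|_{H^1}\le Ce^{-cL}$, the norm being computed edge by edge.
\item[(iv)] If $|a^*|_\infty\le M-1$, $\delta$ is small, and a positive solution $U$ on $\G_L$ satisfies $\|U-W_{a^*}\|_{H^1}\le\delta$, then $U=U_a$ with $|a-a^*|\le C\delta$.
\end{itemize}
\end{proposition}

\begin{proof}
For (i), evaluate the energy at $x=Lr_i$, or at infinity, and use \eqref{decay}.

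On $[R,Lr_i]$ the function $U_i$ is convex, because $0<U_i<1$, and it ends below its initial value. Hence
\[
U_i(R)=\phi_i(R),\qquad U_i'(R)=-\sqrt{F(\phi_i(R))+H_i}.
\]
Since $f\in C^1$, the restriction $U_i|_{[0,R]}$ is a $C^1$ function of $(a_i,H_i)$, which equals $\phi_i$ when $H_i=0$. With (i), this proves (ii) on $[0,R]$. On $[R,Lr_i]$ the difference $z=U_i-\phi_i$ solves $z''=(1+O(e^{-\mu x}))z$, so Gronwall's lemma completes (ii).

For (iii), use (i) and (ii) where $\rho_L\le L\ell_0/4$, recalling that $2r_i\ge\ell_0$, and use \eqref{decay} elsewhere.

In (iv) we have $\|U\|_{H^1(\Omega)}\le\delta_0$ if $R$ is large and $\delta$ is small. The boundary values of $U$ can be written as $\phi(R-a_i)$ with $|a-a^*|\le C\delta$. Uniqueness in Lemma \ref{outer} and for the ODE gives $U=U_a$.
\end{proof}

Since $F(U_i(0))=p_i^2-H_i$, if $U_a$ is a solution on $\G_L$ then
\begin{equation}\label{sys}
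p_i^2-H_i=p_j^2-H_j\quad(i,j\in D_v),\qquad\sum_{i\in D_v}p_i=0,\qquad\text{for every }v\in S.
\end{equation}
Fix $a_0\in(0,1)$ with $\phi(a_0)>1$. The function $F$ is injective on $(1,\infty)$, so for $|a|_\infty\le a_0$ \emph{system \eqref{sys} is also sufficient}. Moreover $\psi(0)=0$ and $\psi'=\phi^{2\mu+1}-\phi>0$ on $[-a_0,a_0]$. By Proposition \ref{red}(ii), $a\mapsto p$ is a diffeomorphism from $[-a_0,a_0]^D$ onto a set containing a fixed box $[-\eta_0,\eta_0]^D$. Its inverse is uniformly bounded in $C^1$, and
\begin{equation}\label{ap}
a_i=\psi^{-1}(p_i)+O(H_i)\qquad\text{on }[-\eta_0,\eta_0]^D.
\end{equation}
On this box we regard $H$ as a function of $p$. Centred solutions correspond exactly to solutions of \eqref{sys} with $p\to0$.

We now compute the energies to leading order.

\begin{proposition}\label{asym}
There are continuous functions $h_i(a)$ with $h_i(0)=h_i$ such that, uniformly on $[-M,M]^D$,
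\[
H_i(a)=4\kappa^2\eps_v^2\big(h_i(a)+o(1)\big),\qquad i\in D_v .
\]
If $i$ is not shortest, then $h_i(a)\equiv0$. If $v$ is plain, then $h_i(a)=h_ie^{2a_i}$.
\end{proposition}

\begin{proof}
For directions that are not shortest, apply Proposition \ref{red}(i) with $\theta$ close to $1$. For the others it suffices to argue along sequences on which $a$ converges.

Put $\alpha_i=\frac12(U_i-U_i')$, so that $(e^x\alpha_i)'=\frac12e^xf(U_i)$. Subtracting the same identity for $\phi_i$ gives, for $R\le x\le Lr_i$,
\begin{equation}\label{alpha}
e^x\alpha_i(x)=A_i+O(H_i)+\frac12\int_R^xe^t\big(f(U_i)-f(\phi_i)\big)dt-\frac12\int_x^\infty e^tf(\phi_i)\,dt .
\end{equation}

For $x\in\G\setminus S$ define $B(x,\nu)$ and $m_a(x)=\frac2{\deg x}\sum_\nu B(x,\nu)$ recursively, as follows.
\begin{enumerate}
\item If $\nu$ does not start a shortest path to $S$, then $B=0$.
\item If it does, and the next vertex is in $S$ and is reached through its direction $j$, then $B=e^{a_j}$.
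\item If it does, and the next vertex is $w'\notin S$, then $B=m_a(w')$.
\end{enumerate}
The recursion is finite because every ball contains finitely many vertices. Also $m_0=m$ at the vertices outside $S$. We claim that
\begin{equation}\label{claim}
e^{L\rho(x)}\beta(x,\nu)=\kappa B(x,\nu)+o(1).
\end{equation}
By \eqref{vertex}, this implies $e^{L\rho(x)}U_a(x)=\kappa m_a(x)+o(1)$. Below, $\theta$ is close to $1$ and $(2\mu+1)\theta>1$.

In case (1), $\rho$ increases with slope $1$ along $\nu$ for some length $l>0$. By \eqref{transport} and \eqref{decay},
\[
|\beta(x,\nu)|\le Ce^{-Ll-\theta L(\rho(x)+l)}+Ce^{-(2\mu+1)\theta L\rho(x)}=o(e^{-L\rho(x)}).
\]
In case (2), $\beta(x,\nu)=\alpha_j(L\rho(x))$. The claim follows from \eqref{alpha}, Proposition \ref{red}(ii) and dominated convergence. In case (3), write $\rho(x)=\rho(w')+l$ and apply \eqref{transport} between $x$ and $w'$. The integral is $O(e^{-Ll-(2\mu+1)\theta L\rho(w')})=o(e^{-L\rho(x)})$, and the term $\beta(w',\nu')$ falls under case (1). So \eqref{claim} at $x$ follows from \eqref{claim} at $w'$, and induction proves it.

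Now let $i$ be shortest and let $x_i\in e_i$ be the point with coordinate $r_v$. Apply \eqref{Hbeta} at $x_i$, in the direction leading back to $v$. This gives the expansion with
\[
h_i(a)=e^{a_i}\big(e^{a_i}-m_a(x_i)\big).
\]
If $\rho(w_i)=\ell_i$, then $x_i=w_i$. Otherwise $x_i$ is an interior point and $m_0(x_i)=1+m(w_i)$. In both cases $h_i(0)$ agrees with \eqref{weights}. If $v$ is plain, then $m_a(x_i)=2e^{a_i}/\deg w_i$.
\end{proof}

\section{The finite-dimensional problem}\label{s4}

We begin with two necessary conditions at a single vertex. For $H\in\R^{2n}$, rearranged increasingly, set
\[
\Delta(H)=(H_1-H_2)+\sum_{j=1}^{n-1}(H_{n+1+j}-H_{j+2}).
\]
The function $\Delta$ is continuous and positively homogeneous, and $\Delta(h)=P_v-Q_v$.

\begin{lemma}\label{nec}
Let $H_1\le\dots\le H_{2n}$. Suppose that $\sum p_i=0$ and that $p_i^2-H_i$ does not depend on $i$. Then $\Delta(H)\ge0$, with strict inequality if $H_{2n}>H_{n+1}$.
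\end{lemma}

\begin{proof}
If $H_1=H_2$ the claim is clear, so assume $H_1<H_2$. The numbers $x_i=|p_i|$ are nondecreasing and $x_2>0$. Split the indices into two classes according to the sign of $p_i$, assigning a zero to either. Each class carries half of $\sum x_i$, and one of them contains at most $n-1$ of the indices $2,\dots,2n$. Hence $x_1+x_{n+2}+\dots+x_{2n}\ge\frac12\sum x_i$, and therefore
\[
0\le(x_1-x_2)+\sum_{j=1}^{n-1}(x_{n+1+j}-x_{j+2})
=\frac{H_1-H_2}{x_1+x_2}+\sum_{j=1}^{n-1}\frac{H_{n+1+j}-H_{j+2}}{x_{n+1+j}+x_{j+2}}\le\frac{\Delta(H)}{x_1+x_2}.
\]
The last inequality is strict if $H_{2n}>H_{n+1}$.
\end{proof}

\begin{lemma}\label{large}
Consider a sequence of solutions of \eqref{sys} with $\max_{D_v}|p_i|/\eps_v\to\infty$. Let $s$ be the common value of $p_i^2-H_i$ on $D_v$, and let $\sigma_i=\operatorname{sign}p_i$. Then eventually $\sigma$ is balanced, so that $N_v$ is even, and
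\begin{equation}\label{second}
\sigma\cdot H=\frac1{4s}\sum_{i\in D_v}\sigma_iH_i^2+O\big(\eps_v^6/s^2\big)=o(\eps_v^2).
\end{equation}
\end{lemma}

\begin{proof}
Since $H_i=O(\eps_v^2)$, we have $s/\eps_v^2\to+\infty$. Expand $\sum\sigma_i\sqrt{1+H_i/s}=0$ in powers of $H_i/s$.
\end{proof}

The next result is our existence tool. For $v$ of even degree, let $k_v$ be the number of weights equal to $h_1$. If $\eta>0$ is small, Proposition \ref{asym} gives, for large $L$,
\begin{equation}\label{gap}
H_i>H_1\quad\text{on }[-\eta,\eta]^D,\qquad\text{for }i\in D_v,\ i>k_v .
\end{equation}

\begin{proposition}\label{degree}
Let $\eta\in(0,\eta_0]$ be so small that \eqref{gap} holds. Suppose that each $v\in S$ of even degree has a balanced sign vector $\sigma^v$, with first entry $\omega_v$, with the following property. For every balanced $\sigma$ that agrees with $\sigma^v$ at all $i>k_v$,
\begin{equation}\label{sign}
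\omega_v\,\eps_v^{-4}\sum_{i\in D_v}\sigma_iH_i(p)\to+\infty
\end{equation}
whenever $p\in[-\eta,\eta]^D$ and $p_i=\eta\sigma_i+O(\eps_v^2)$ on $D_v$. Then for large $L$ system \eqref{sys} has a solution in $(-\eta,\eta)^D$.
\end{proposition}

\begin{proof}
For $v$ of odd degree put $k_v=N_v$ and $\omega_v=1$. Let $\mathcal O$ be the set of $p\in(-\eta,\eta)^D$ such that $\sigma_i^vp_i>0$ for all $v$ and all $i>k_v$. For $t\in[0,1]$ define $\Phi_t:\overline{\mathcal O}\to\R^D$ by taking, for each $v$, the components
\[
\sum_{i\in D_v}p_i+(1-t)\frac{\omega_v\eta}2,\qquad p_i^2-p_1^2-t(H_i-H_1)\quad(i=2,\dots,N_v).
\]
The zeros of $\Phi_1$ solve \eqref{sys}.

\emph{Step 1: $\Phi_t\ne0$ on $\partial\mathcal O$.} Let $\Phi_t(p)=0$. Suppose first that $p_i=0$ for some $i>k_v$. If $t>0$, this contradicts \eqref{gap}. If $t=0$, then $p$ vanishes on $D_v$, so the first component is not zero.

Suppose next that $\max_{D_v}|p_i|=\eta$. Then $p_i=\sigma_i\sqrt{s+tH_i}$ on $D_v$, where $s=\eta^2+O(\eps_v^2)$ and $\sigma$ agrees with $\sigma^v$ at $i>k_v$. If $\sigma$ is not balanced, then $|\sum p_i|\ge\eta-o(1)$, which is impossible. If it is balanced, then
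\[
\sum_{i\in D_v}p_i=t\Big(\frac{\sigma\cdot H}{2\sqrt s}+O(\eps_v^4)\Big).
\]
By \eqref{sign} the first component then has the strict sign $\omega_v$, which is again impossible.

\emph{Step 2: the degree of $\Phi_0$.} This map is a product over $v\in S$, so consider one factor and drop the index $v$. Its zeros are the points $p=\eta\sigma/(2|\sum\sigma_i|)$, where $\sigma$ has the prescribed entries for $i>k$ and $\omega\sum\sigma_i<0$. The Jacobian determinant is
\begin{equation}\label{jac}
2^{N-1}\sum_i\prod_{j\ne i}p_j ,
\end{equation}
and at such a zero its sign is $-\omega\prod\sigma_i$. Let $j$ be the number of indices $i\le k$ with $\sigma_i=-\omega$. The condition $\omega\sum\sigma_i<0$ reads $j>j_0$. Here $j_0=(N-1)/2$ for odd $N$, and $j_0$ is the value of $j$ at $\sigma^v$ for even $N$. In both cases $0\le j_0\le k-1$. The degree of the factor is thus, up to sign,
\[
\sum_{j>j_0}(-1)^j\binom kj=(-1)^{j_0+1}\binom{k-1}{j_0}\ne0 .
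\]
By homotopy invariance, $\Phi_1$ has a zero in $\mathcal O$.
\end{proof}

If Proposition \ref{degree} applies for every small $\eta$, a diagonal argument gives solutions with $p\to0$. Hence centred solutions exist.

\section{Proof of Theorems \ref{A} and \ref{B}}\label{s5}

For $N_v=2n$, let $\sigma^*_i=-1$ for $2\le i\le n+1$ and $\sigma_i^*=1$ otherwise. Then $\sigma^*\cdot h=P_v-Q_v$.

\begin{proof}[Proof of Theorem \ref{A}]
(i) We check \eqref{sign} for small $\eta$. Since $h_1=\dots=h_{k_v}$, every $\sigma$ appearing there satisfies $\sigma\cdot h=\sigma^v\cdot h$.

If $P_v>Q_v$, take $\sigma^v=\sigma^*$. Then $\sum\sigma_ih_i(a)\ge\frac12(P_v-Q_v)$ near $a=0$, and Proposition \ref{asym} gives \eqref{sign}.

If $v$ is plain and $P_v=Q_v\ne0$, take $\sigma^v=\omega_v\sigma^*$ with $\omega_v=\operatorname{sign}P_v$. At the points in question, $a_i=\sigma_ib+o(1)$ with $b=\psi^{-1}(\eta)>0$. We have
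\[
\sum_i\sigma_ih_ie^{2\sigma_ib}=(\sigma\cdot h)\cosh2b+\Big(\sum_ih_i\Big)\sinh2b=2P_v\sinh2b,
\]
so \eqref{sign} holds again.

If all degrees are odd, Lemma \ref{large} gives $p_i=O(\eps_v)$ on each $D_v$. Then $a$ is exponentially small by \eqref{ap}, and Proposition \ref{red}(iii) gives the error bound.

(ii) Along a sequence of centred solutions, $H_i/(4\kappa^2\eps_v^2)\to h_i$ on $D_v$. Lemma \ref{nec} and the continuity of $\Delta$ give $P_v\geq Q_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Write $\eps=\eps_v$ and $N=2n$. By \eqref{simple}, $v$ is plain unless some loop is shortest, and a shortest loop gives two weights equal to $-1$.

(i) Suppose first that at most one weight is $-1$, so that $v$ is plain. The case $P=Q=0$ cannot occur. Indeed, $h\ne0$ and $\sum h_i=0$ would force a weight $-1$, making $v$ borderline. So Theorem \ref{A} applies.

Suppose now that exactly $k\ge2$ weights are $-1$. They belong to terminal edges of length $r$ or to loops of length $2r$, and each of these edges contains a whole component of $\Omega$. If $a_1=\dots=a_k$, uniqueness in Lemma \ref{outer} shows that $U_a$ is symmetric on each such loop and that $U_1=\dots=U_k$ on $[0,Lr]$. The slopes $p_1,\dots,p_k$ depend only on $a_1,\dots,a_k$, and $a\mapsto p$ is injective. Hence $p_1=\dots=p_k$ implies $H_1=\dots=H_k$ near $p=0$.

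If $k=N$, then $p=0$ solves \eqref{sys}. Otherwise choose signs $\sigma_i$, $i>k$, with $|\sum_{i>k}\sigma_i|\le1$. On the set where $p_1=\dots=p_k=t$, define a map $p\mapsto\tilde p$ by
\[
\tilde p_i=\sigma_i\sqrt{t^2+H_i(p)-H_1(p)}\quad(i>k),\qquad\tilde t=-\frac1k\sum_{i>k}\tilde p_i .
\]
Near $p=0$ we have $0<H_i-H_1\le C^2\eps^2$ for $i>k$. Therefore $|\tilde p_i|\le|t|+C\eps$ and $|\tilde t|\le\frac12(|t|+NC\eps)$. The box $|t|\le NC\eps$, $|p_i|\le2NC\eps$ is thus mapped into itself. Brouwer's theorem gives a fixed point, which solves \eqref{sys}.

In the remaining cases $P<Q$, so there are no centred solutions by Theorem \ref{A}. Moreover $h_1<h_2$, so $v$ is plain and $h_i\ge0$ for $i\ge2$.

(ii) Let $b=\frac14\log(Q/P)>0$ and take $M>b+1$. Since $\phi'(\pm b)\ne0$, Proposition \ref{red}(ii) shows that $a\mapsto(U_i(0))_i$ is invertible on a fixed neighbourhood of $b\sigma^*$. So for $t$ near $b$ there is $a(t)=t\sigma^*+o(1)$, continuous in $t$, with $U_i(0)=\phi(t)$ for all $i$. The function $U_{a(t)}$ is continuous at $v$, and
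\[
\sum_ip_i=\sum_i\sigma_i^*\sqrt{\psi(t)^2+H_i}=\frac{2\kappa^2\eps^2}{\psi(t)}\big(Pe^{2t}-Qe^{-2t}+o(1)\big).
\]
This vanishes at some $t=b+o(1)$, which gives the required solution.

(iii) Suppose that there is a sequence with shift $b\sigma$, where $b\ne0$ and $\sigma$ is balanced. We may assume $\sigma_1=1$ and $M>|b|+1$. Proposition \ref{red}(iv), Lemma \ref{large} and Proposition \ref{asym} give
\[
e^{2b}\sum_{\sigma_i=1}h_i=e^{-2b}\sum_{\sigma_i=-1}h_i .
\]
The first sum is at most $P\le0$, and the second is at least $Q\ge0$. This forces $P=Q=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{s6}

Here $v$ is plain, $h_1=-1$, $h_2=\dots=h_{n+1}=0$, and the positive weights add up to $1$. Write $\eps=e^{-Lr}$. For admissible $I$, let $\sigma^I$ equal $1$ on $I$ and $-1$ on $I^c$. The balanced vectors with $\sigma\cdot h=0$ are exactly the vectors $\pm\sigma^I$. We need a finer expansion in these directions.

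\begin{lemma}\label{fine}
Let $I$ be admissible, let $|a|$ and $|b|$ be small, and let $|a-b\sigma^I|\le\tau$. Then
\begin{equation}\label{exp}
\sigma^I\cdot H=4\kappa^2\sum_{T<4r}\big(c_I(T)e^{2b}-c_{I^c}(T)e^{-2b}\big)e^{-LT}+O(\tau\eps^2)+\mathcal E,
\end{equation}
where $|\mathcal E|\le CLe^{-LT_*}$. Moreover, $\mathcal E\le C\eps^4$ if $\mu\ge1$, and $\mathcal E\le-ce^{-LT_*}$ with $c>0$ if $\mu<1$.
\end{lemma}

\begin{proof}
On each direction that is not shortest, insert a vertex of degree $2$ at distance $r$ from $v$. This does not change the numbers $c_I(T)$. Now all edges $e_i$ have length $r$, the $w_i$ are distinct, and $h_i=1-2/\deg w_i$ for every $i$. Write
\[
\alpha_i=\alpha_i(Lr)=\eps A_i(1+\xi_i),\qquad\beta_i=U_a(w_i)-\alpha_i .
\]
By \eqref{Hbeta}, $H_i=-4\alpha_i\beta_i+U_a(w_i)^{2\mu+2}/(\mu+1)$. We have $\xi_i=o(1)$ by \eqref{claim}.

\emph{Step 1: expansion of $\beta_i$.} By Propositions \ref{red}(ii) and \ref{asym},
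\begin{equation}\label{zb}
|U_i-\phi_i|\le C\eps^2e^x,\qquad U_i\le Ce^{-x}\qquad\text{on }[0,Lr].
\end{equation}
On $\Omega'=\{\rho_L\ge Lr\}$ we have $U_a''\ge0$, so the maximum principle gives $U_a\le C\eps$ there. The equation then gives $|U_a'|\le C\eps$.

Starting from $\beta_i$, apply \eqref{vertex} and \eqref{transport} alternately. Each resulting term corresponds to a walk in $\Omega'$ starting at $w_i$. We stop a walk when it produces some $\alpha_j$, when it enters a half-line, or when its length in $\G$ reaches $2r$. In the last case the term is $O(\eps^3)$. There are finitely many terms.

All the integrals from \eqref{transport} are $O(\eps^{2\mu+1})$. Those arising after the first step carry an additional exponentially small factor. In particular $\beta_i=-h_i\alpha_i+o(\eps)$ and $U_a(w_i)=(1-h_i)\eps A_i+o(\eps)$. On each of the other $\deg w_i-1$ directions at $w_i$, the function $U_a/\eps$ is bounded and asymptotically solves $y''=y$. It therefore equals $(1-h_i)A_ie^{-t}+o(1)$ locally uniformly. This determines the integrals of the first step. Since $\frac2{\deg w_i}(\deg w_i-1)=1+h_i$, we obtain
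\begin{equation}\label{beta}
\begin{split}
\beta_i={}&\sum_\gamma\pi(\gamma)e^{-L(|\gamma|-2r)}\alpha_{j(\gamma)}\\
&+\frac{(1+h_i)(1-h_i)^{2\mu+1}}{4\mu+4}(\eps A_i)^{2\mu+1}+o(\eps^{2\mu+1})+O(\eps^3).
\end{split}
\end{equation}
The sum runs over the excursions of length $|\gamma|<4r$ that leave through $i$, and $j(\gamma)$ is the direction of return. Exactly one of them has length $2r$, and its coefficient is $-h_i$.

Set
\[
\Lambda_i=-4\sum_\gamma\pi(\gamma)e^{-L|\gamma|}A_iA_{j(\gamma)},\qquad\mathcal E=\sigma^I\cdot(H-\Lambda).
\]
Replacing $a$ by $b\sigma^I$ changes $\Lambda$ by $O(\tau\eps^2)$. After this replacement, the excursions joining $I$ to $I^c$ cancel with their reverses in $\sigma^I\cdot\Lambda$. This gives \eqref{exp}, and it remains to estimate $\mathcal E$.

\emph{Step 2: the case $\mu\ge1$.} By \eqref{zb}, the first integrand in \eqref{alpha} is $O(\eps^2e^{(2-2\mu)t})$. Hence $\xi_i=O(L\eps^2)$, and \eqref{beta} gives
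\[
H_i-\Lambda_i=8\eps^2A_i^2h_i\xi_i+O(\eps^4).
\]
Let $h_i\ne0$, so that $H_i$ has the sign of $h_i$. The function $z=U_i-\phi_i$ vanishes at $R$, and at each of its zeros in $[R,Lr]$ we have $(U_i')^2=(\phi_i')^2+H_i$ and $\phi_i'<0$. If $H_i<0$, this gives $z'>0$ at each zero. If $H_i>0$, then $U_i'$ never vanishes, so it is negative, and $z'<0$ at each zero. Thus $h_iz\le0$ on $[R,Lr]$. Since $f$ is increasing, \eqref{alpha} yields $h_i\xi_i\le C\eps^2$. As $\sigma^I_i=1$ whenever $h_i\ne0$, we conclude that $-CL\eps^4\le\mathcal E\le C\eps^4$.

\emph{Step 3: the case $\mu<1$.} For fixed $t\geq0$, the Cauchy data at $w_i$ give
\[
U_i(Lr-t)/\eps=A_i(e^t-h_ie^{-t})+o(1).
\]
After the change of variable $t\mapsto Lr-t$, the first integrand in \eqref{alpha} is $O(\eps^{2\mu}e^{-(2-2\mu)t})$. Dominated convergence gives $\xi_i=\frac12(\eps A_i)^{2\mu}(J(h_i)+o(1))$, where
\[
J(h)=\int_0^\infty e^{-t}\big[(e^t-he^{-t})^{2\mu+1}-e^{(2\mu+1)t}\big]dt-\frac1{2\mu}.
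\]
Inserting this and \eqref{beta} in the formula for $H_i$, we find
\[
H_i-\Lambda_i=4(\eps A_i)^{2\mu+2}h_i\,g(h_i)+o(\eps^{2\mu+2}),\qquad g(h)=J(h)-\frac{(1-h)^{2\mu+1}}{2\mu+2}.
\]
For $h\in[-1,1)$ and $t\ge0$ we have $e^t-he^{-t}\ge1-h$. Therefore
\[
\frac{g'(h)}{2\mu+1}=-\int_0^\infty e^{-2t}(e^t-he^{-t})^{2\mu}dt+\frac{(1-h)^{2\mu}}{2\mu+2}\le(1-h)^{2\mu}\Big(\frac1{2\mu+2}-\frac12\Big)<0 .
\]
Since $\sum h_i=0$, it follows that $\sum h_ig(h_i)=\sum h_i(g(h_i)-g(0))<0$. For small $a$, this gives $-C\eps^{2\mu+2}\le\mathcal E\le-c\eps^{2\mu+2}$. Finally, $\eps^{2\mu+2}=e^{-LT_*}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $I$ satisfy \eqref{fav}, and put $G(b)=c_I(T_I)e^{2b}-c_{I^c}(T_I)e^{-2b}$. Either $G(0)>0$, or $G(0)=0\ne G'(0)$. So there is $\omega\in\{\pm1\}$ such that $G(\omega b)>0$ for all small $b>0$. We apply Proposition \ref{degree} with $\sigma^v=\omega\sigma^I$. Here $k_v=1$, so only $\sigma=\sigma^v$ has to be considered. If $p=\eta\sigma^v+O(\eps^2)$, then $a=\omega b\sigma^I+O(\eps^2)$ with $b=\psi^{-1}(\eta)$. Since $T_I<T_*\le4r$, Lemma \ref{fine} gives
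\[
\omega\,\sigma^v\cdot H=4\kappa^2\big(G(\omega b)+o(1)\big)e^{-LT_I}.
\]
This proves \eqref{sign}, and hence existence.

Now assume that no admissible set satisfies \eqref{fav}, and that there is a sequence of solutions of \eqref{sys} with $p\to0$. If $p/\eps$ were bounded along a subsequence, a limit of $p/(2\kappa\eps)$ would solve the system of Lemma \ref{nec} with $H=h$. That is impossible, because $\Delta(h)=0$ and $h_{2n}>h_{n+1}$. So Lemma \ref{large} applies, with $s\to0$ and $s/\eps^2\to\infty$. Along a subsequence, the signs of $p$ form a fixed balanced vector orthogonal to $h$, that is, a vector $\pm\sigma^I$. By \eqref{second},
\begin{equation}\label{lower}
\sigma^I\cdot H=\frac{4\kappa^4\eps^4}s\Big(\sum_ih_i^2+o(1)\Big).
\end{equation}
On the other hand, \eqref{ap} gives $a=b\sigma^I+O(\eps^2/\sqrt s)$ with $b=\pm\psi^{-1}(\sqrt s)\to0$. We use \eqref{exp} and distinguish three cases.
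\begin{itemize}
\item If $T_I<T_*$, then $c_I(T_I)<c_{I^c}(T_I)$, so the sum in \eqref{exp} is eventually negative.
\item If $T_I\ge T_*$ and $\mu\ge1$, the sum is zero.
\item If $T_I\geq T_*$ and $\mu<1$, then $T_I>T_*$ by assumption. The sum is $o(e^{-LT_*})$ and is absorbed by $\mathcal E\le-ce^{-LT_*}$.
\end{itemize}
In every case $\sigma^I\cdot H\le C\eps^4/\sqrt s$. Since $s\to0$, this contradicts \eqref{lower}.
\end{proof}

\section{Proof of Theorem \ref{D}}\label{s7}

By Proposition \ref{red}(iv), the solutions to be counted have the form $U_a$ with $|a|\le C\delta$. For small $\delta$, the function $h_i(a)$ of the shortest direction at $v$ stays away from zero, while the other functions $h_j(a)$, $j\in D_v$, vanish. Hence $|\sigma\cdot H|\ge c\eps_v^2$ for every sign vector $\sigma$. By Lemma \ref{large}, all these solutions satisfy $|p_i|\le C\eps_v$ on $D_v$.

Put $p_i=2\kappa\eps_vq_i$ for $i\in D_v$. On bounded sets of $q$, we have $H_i/(4\kappa^2\eps_v^2)\to h_i$ uniformly. By Proposition \ref{red}(i), the derivative of this quotient with respect to $q_j$, $j\in D_{v'}$, is $O(\eps_{v'}\eps_v^{2\theta-2})$. This tends to zero if $\theta$ is close to $1$. So the rescaled system \eqref{sys} converges in $C^1_{\rm loc}$ to a product of systems, one for each $v$. If the shortest direction at $v$ is relabelled as $N$, the system at $v$ reads
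\[
q_1^2=\dots=q_{N-1}^2=q_N^2-h,\qquad q_1+\dots+q_N=0 .
\]
Write $q_i=\sigma_it$ for $i<N$, with $t\ge0$, and let $K=\sum_{i<N}\sigma_i$. The system becomes
\[
q_N=-Kt,\qquad(K^2-1)t^2=h .
\]
In particular $t>0$. There is exactly one solution for each $\sigma\in\{\pm1\}^{N-1}$ with $K=0$ if $h<0$, and for each $\sigma$ with $|K|\ge2$ if $h>0$. The number of such $\sigma$ is $n_v$. By \eqref{jac}, the Jacobian determinant at a solution is $\pm2^{N-1}(1-K^2)\prod_{i<N}q_i\ne0$.

All zeros of the limit system are therefore nondegenerate. By the uniform bound on $q$ and the $C^1$ convergence, \eqref{sys} has exactly $\prod_vn_v$ solutions in the region considered, for large $L$. They satisfy $a\to0$, so by Proposition \ref{red}(iii) they lie in the prescribed ball. Different values of $a$ give different functions. \qed

\begin{remark}\label{generic}
Let $\G$ have no loops, and let its bounded edges have rationally independent lengths. The number $2r_i$ is the length of the walk formed by $e_i$ and a shortest path from $w_i$ to $S$. Suppose that $i\ne j$ were both shortest at $v$. The two walks would then use the same edges, so that
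\[
2r_v\ge\ell_i+\ell_j>2\min\{\ell_i,\ell_j\}\ge2r_v,
\]
which is absurd. So the shortest direction $i$ is unique. Shortest paths from vertices to $S$ are unique too, so its weight is either $-m(w_i)$ or $1-2/\deg w_i$ with $\deg w_i\ne2$. In both cases it is nonzero.
\end{remark}

\end{document}
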